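\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Arbitrarily many ruptures of a Feigenbaum line in conservatively coupled H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of two conservatively coupled H\'enon maps have shown that a Feigenbaum line can break into three fragments as dissipation decreases. We prove that the number of fragments of a single Feigenbaum line in this system is unbounded. For every sufficiently weak nonzero coupling and every large $k$ we construct a periodic window of period $k$. Its Feigenbaum line has one fragment for damping parameter $b\le0.05$ and is divided into $k-1$ fragments for $b\ge0.09$. We find the rupture criterion and the positions of the fragments. Each fragment is accompanied by period-doubling lines of all periods $2^jk$, $j\ge1$, which terminate at both ends in resonance 1:2 points. Such sequences, associated with critical behavior of H type, therefore occur at every level of dissipation, including the infinitely strong one.
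\end{abstract}

\maketitle

\section{Introduction}

In a dissipative system with two parameters, period doublings typically accumulate on a Feigenbaum line, with the universal ratio $4.669\ldots$ \cite{Feig,Lanford,CEK}. The ends of this line can obey other scaling laws \cite{KS,KKS}. A critical point of C type is approached by fold-flip points, where a cycle has multipliers $(-1,+1)$. A critical point of Hamiltonian, or H, type is approached by resonance 1:2 points, with multipliers $(-1,-1)$. The corresponding solutions of the renormalization equation are known to exist \cite{EKW,RPB}, but their occurrence in particular dissipative models rests on numerical evidence.

Savin, Kuznetsov, Savin and Feudel \cite{SKSF} followed the Feigenbaum line of two conservatively coupled H\'enon maps while increasing the Jacobian $b$ of each subsystem. At coupling $\varepsilon=0.4$ they found two ruptures, near $b=0.32$ and $b=0.6$, and hence three fragments on each side of the diagonal of the parameter plane. Resonance 1:2 points appeared with the second rupture and were tabulated up to period 256. This leaves open how many fragments a line can have, what sets the threshold of a rupture, and whether the resonance 1:2 sequences need weak dissipation at all.

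Our approach comes from the theory of homoclinic tangencies. The closest result is due to Gonchenko, Shilnikov and Turaev \cite{GST}. They treat a generic tangency to a saddle-focus with leading multipliers $\rho e^{\pm i\psi}$ and $\gamma$, where $\rho^2\gamma<1<\rho\gamma$. There the return map rescales to a H\'enon map whose Jacobian oscillates with $k\psi$, $k$ being the return time. Related limits appear in \cite{GGT,Tom}. We borrow this mechanism. In the coupled maps, however, a suitable tangency has to be found and the amplitude of the oscillation has to be shown not to vanish. Moreover, $\rho^2\gamma<1$ fails for $b\ge0.3$, which includes both rupture values above.

In this paper we answer the three questions for periodic windows of the weakly coupled system, over the whole range $0\le b<1$. The restriction $\rho^2\gamma<1$ is removed by means of the pairing of multipliers that conservative coupling enforces. Section~\ref{s2} introduces the model and describes the evolution of its windows. Section~\ref{s3} explains how the ruptures form and contains the proofs. Section~\ref{s4} summarizes the results and their limits.

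\section{\label{s2}Two weakly coupled H\'enon maps}

\subsection{The model system}

We write the model of \cite{SKSF} as
\begin{equation}\label{model}
\begin{split}
x_{n+1}+bx_{n-1}&=\lambda_1-x_n^2+\varepsilon(x_n-u_n),\\
u_{n+1}+bu_{n-1}&=\lambda_2-u_n^2+\varepsilon(u_n-x_n),
\end{split}
\end{equation}
and denote the corresponding map of $\mathbb R^4$ by $F$. Its variational equation is
\begin{equation}\label{var}
\begin{gathered}
\delta_{n+1}+b\delta_{n-1}+H_n\delta_n=0,\\
H_n=\begin{pmatrix}2x_n-\varepsilon&\varepsilon\\ \varepsilon&2u_n-\varepsilon\end{pmatrix}.
\end{gathered}
\end{equation}
Since $H_n$ is symmetric, $DF/\sqrt b$ is symplectic. This gives the familiar pairing of multipliers \cite{Dressler}: a cycle of period $n$ has the characteristic polynomial
\begin{equation}\label{pair}
\mu^4-\sigma_1\mu^3+\sigma_2\mu^2-b^n\sigma_1\mu+b^{2n}.
\end{equation}
By continuity this form also holds at $b=0$.

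We place the first subsystem at a homoclinic tangency.

\begin{lemma}\label{tan}
For each $b\in[0,1]$ there is a value of $\lambda_1$, continuous in $b$, at which the negative fixed point $x_*$ of the single H\'enon map has a quadratic homoclinic tangency, unfolded by $\lambda_1$ with nonzero speed. The unstable multiplier of $x_*$ satisfies
\[
3.44<\gamma_0(b)<4.01(1+b).
\]
\end{lemma}

In particular, $\gamma_0\sqrt b<1$ for $b\le0.05$ and $\gamma_0\sqrt b>1$ for $b\ge0.09$.

We place the second subsystem at its stable fixed point. Its multipliers $\nu_{1,2}$, $|\nu_1|\ge|\nu_2|$, solve
\[
\nu^2-\tau\nu+b=0,\qquad |\tau|<1+b,
\]
and $\lambda_2=\tau^2/4-(1+b)\tau/2$. Throughout, $0\le b\le b_1$ with an arbitrary fixed $b_1<1$. Also $|\tau|\le\tau_0$, where $1+b-\tau_0$ is a fixed, sufficiently small positive number.

For small $\varepsilon$ the map $F$ has a saddle $O$ with multipliers $\gamma$, $b/\gamma$, $\nu_1$, $\nu_2$, where $\gamma=\gamma_0+O(\varepsilon)$. We use the exact value $\tau=\nu_1+\nu_2$ as a parameter in place of $\lambda_2$. By Lemma~\ref{tan} and the implicit function theorem, the tangency persists along an analytic curve $\lambda_1=\Lambda(\tau)$.

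\subsection{Evolution of the periodic windows with decreasing dissipation}

From now on $\varepsilon\ne0$ is small and fixed. The symbol $o(1)$ refers to $k\to\infty$ and is uniform in $b$ and $\tau$. The letter $\theta$ denotes constants in $(0,1)$ independent of $k$.

\begin{lemma}\label{resc}
For large $k$ there is an analytic curve $\lambda_1=\Lambda_k(\tau)=\Lambda(\tau)+O(\theta^k)$ carrying a cycle of period $k$ that follows the homoclinic orbit once, with the following property. Let $B=B_k(\tau)$ be its coefficient $\sigma_2$. Wherever $|B|\le2$, the return map $T=F^k$ has, in rescaled coordinates $(Y,X,W)\in\mathbb R\times\mathbb R\times\mathbb R^2$, the form
\begin{equation}\label{henon}
\begin{gathered}
\bar Y=M-Y^2+cX+o(1),\\
\bar X=-BY+o(1),\qquad \bar W=o(1).
\end{gathered}
\end{equation}
Here $0\le c\le1$, $(1-c)B=o(1)$, and $M$ equals $\lambda_1-\Lambda_k$ times a factor of order $\gamma^{2k}$. The remainders are analytic and uniformly small on bounded complex sets of $(Y,X,W,M)$.
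\end{lemma}

Thus $B_k$ is the effective Jacobian of the $k$th window. We call a \emph{cell} the parameter region $|M|\le30$ over one connected component of $\{\tau:|B_k|\le2\}$. The \emph{cycles of the window} are the cycles of $T$ in the box $|Y|\le8$, $|(X,W)|\le20$. The first theorem counts the cells.

\begin{theorem}\label{count}
Let $b$ range over a compact subset of $[0,1)$ on which $\gamma_0\sqrt b\ne1$, for example $[0,0.05]\cup[0.09,b_1]$. There is $\varepsilon_0>0$ such that the following holds for $0<|\varepsilon|<\varepsilon_0$ and $k\ge k_0(\varepsilon)$.

(i) If $\gamma_0\sqrt b<1$, there is exactly one cell. Its ends tend to $\tau_\pm=\pm(\gamma_0^{-1}+b\gamma_0)+O(\varepsilon)$, and $B_k\to0$ locally uniformly on $(\tau_-,\tau_+)$.

(ii) If $\gamma_0\sqrt b>1$, there are exactly $k-1$ cells. They are located at
\begin{equation}\label{pos}
\tau=2\sqrt b\,\cos\frac{\pi i+O(\varepsilon)}{k},\quad i=1,\dots,k-1,
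\end{equation}
and $B_k$ runs monotonically through $[-2,2]$ in each.

In both cases $|B_k|=2$ at both ends of every cell.
\end{theorem}

The second theorem describes what a cell contains.

\begin{theorem}\label{cell}
There is an absolute constant $B_0>0$ such that, for large $k$, every cell of Theorem~\ref{count} has these properties.

(a) Over the interval $|B_k|\le B_0$ lies a smooth Feigenbaum arc. On it an infinite cascade of stable cycles of periods $2^jk$ accumulates with ratio $4.669\ldots$

(b) Stable cycles of the window exist only where $|B_k|\le1+o(1)$ and $|M|<29$. None of them can be continued out of the cell as a stable cycle.

(c) For every $j\ge1$ there is a period-doubling line of a cycle of period $2^jk$ whose other three multipliers lie inside the unit circle. It crosses the interval $|B_k|\le B_0$ and terminates on each side in a point with multipliers $(-1,-1)$. At these points $|B_k|=1+o(1)$, uniformly in $j$.

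(d) Given $J$, for large enough $k$ the lines in (c) with $j\le J$ can be taken to be those of the cascade in (a).
\end{theorem}

The \emph{fragment} of the Feigenbaum line in a cell is the connected component, containing the arc (a), of the set of accumulation points of period doublings of stable cycles of the window. By (b) it ends inside the cell. The line of the $k$th window therefore has one fragment for $b\le0.05$ and $k-1$ fragments for $0.09\le b\le b_1$.

These $k-1$ fragments do come from the one line. We shall see that for $b\ge0.02$ and $\tau=2\sqrt b\cos\psi$,
\begin{equation}\label{osc}
B_k=\varepsilon^2(\gamma\sqrt b)^k\left[a(\psi)\frac{\sin(k\psi+\phi(\psi))}{\sin\psi}+O(\theta^k)\right],
\end{equation}
where $a\ne0$, $\phi=O(\varepsilon)$ and $\phi(0)=\phi(\pi)=0$. The $k-1$ zeros of (\ref{osc}), and the Feigenbaum points over them, move continuously as $b$ goes from $0.02$ to $b_1$. For $b\le0.05$ all these points lie on one arc. Once $\gamma\sqrt b$ exceeds 1, the lobes of (\ref{osc}) grow beyond $|B_k|=1$ and separate them.

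\section{\label{s3}Formation of the ruptures}

The mechanism is as follows. Each excursion of $x$ along the homoclinic orbit excites a damped oscillation of $u$. By the next excursion this oscillation has decayed by $b^{k/2}$ and turned through the angle $k\psi$. Its action on $x$ is then amplified by $\gamma^k$. We now make this precise.

\subsection{The homoclinic tangency}

The tangency at the boundary of the H\'enon horseshoe was studied for small $b$ in \cite{BS}, and for all $b$, with computer assistance, in \cite{AI}. We need estimates on the tangent vector, so we prove Lemma~\ref{tan} directly. We cut the orbit at one site, as in Lin's method \cite{Lin}.

Put $p=1/(1+b)$, $q=1-p\le1/2$, $x=(1+b)w$ and $\lambda_1=(1+b)^2\alpha$. The single map becomes
\begin{equation}\label{w}
pw_{n+1}+qw_{n-1}+w_n^2=\alpha .
\end{equation}
We look for bounded solutions with
\begin{equation}\label{ineq}
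\begin{gathered}
w_{\pm1}\ge1.25,\qquad w_{\pm2}\le-0.55,\\
w_n\le-1.4\quad(|n|\ge3).
\end{gathered}
\end{equation}
Let $-R$ be the negative fixed point, so that $R^2-R=\alpha>0$. Then
\[
(R-w_n)(w_n+R)=p(w_{n+1}+R)+q(w_{n-1}+R).
\]
As $R-w_n>2$ for $|n|\ge3$, both tails tend to $-R$ at a uniform exponential rate.

Under (\ref{ineq}) the linearized equations with $n\ne0$ are diagonally dominant. So the equations with $n\neq0$ locally determine all $w_n$ as analytic functions of $w_0,\alpha,q$. The left half of this sequence lies on the unstable manifold and the right half on the stable manifold. The residual $\Delta=pw_1+qw_{-1}+w_0^2-\alpha$ is $p$ times the vertical distance between these curves in the plane $(w_0,w_1)$. A tangency is a solution of $\Delta=\Delta_{w_0}=0$.

Define the continued fractions $D_{\pm n}=2w_{\pm n}-pq/D_{\pm(n+1)}$ for $n\ge1$. From (\ref{ineq}) and $pq\le1/4$ we get $D_n\le-2.7$ for $|n|\ge3$, then $D_{\pm2}\le-1.1p$ and $D_{\pm1}\ge2.5$. The derivatives $\xi_n=\partial w_n/\partial w_0$ satisfy
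\[
\xi_0=1,\quad \xi_n=-\frac{q\,\xi_{n-1}}{D_n},\quad \xi_{-n}=-\frac{p\,\xi_{1-n}}{D_{-n}}.
\]
Exchanging $p$ and $q$ gives a solution $\eta_n$ of the adjoint equation, with $\xi_n=b^n\eta_n$ for $b>0$. Summing geometric series bounds both $\sum_{n\ne0}|\xi_n|$ and $\sum_{n\ne0}|\eta_n|$ by
\begin{equation}\label{sum}
\frac{p+q}{2.5}\left(1+\frac1{1.1}\cdot\frac{2.7}{1.7}\right)<0.98 .
\end{equation}
The condition $\Delta_{w_0}=0$ reads $2w_0=pq(D_1^{-1}+D_{-1}^{-1})$, so
\[
0\le w_0\le0.4pq\le0.1,\qquad pw_0<0.06 .
\]
It also says that $\xi$ and $\eta$ satisfy their equations at $n=0$. Differentiating (\ref{w}) and pairing with $\eta$, we obtain from (\ref{sum})
\begin{equation}\label{nondeg}
\Delta_\alpha=-\sum\eta_n<0,\qquad \Delta_{w_0w_0}=2\sum\eta_n\xi_n^2>0 .
\end{equation}
Hence any such tangency is quadratic, unfolds with nonzero speed, and continues locally in $q$.

Next we show that (\ref{ineq}) is strict at a tangency. Put $r_\pm=-w_{\pm2}$. Subtracting the equations at $\pm1$ and $\pm2$ gives
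\begin{align*}
r_-^2+qr_-&\ge0.3125+2.65q,\\
r_+^2+pr_+&\ge0.3125+2.65p,
\end{align*}
so $r_->0.55+q$ and $r_+>1.25-0.5q\geq1$. The equations at 0 and 1 give
\[
w_1^2-pw_1\ge1.15q+pr_+>1.25-0.6q+0.5q^2 .
\]
This implies $w_1>1.7-0.8q\ge1.3$, because $0.06-0.38q+0.66q^2>0$. The equations at $0$, $-1$ and $-3$ now give in turn
\begin{align*}
\alpha&>1.7-1.25q+0.8q^2\ge1.275,\\
w_{-1}^2&>1.64-0.7q+1.8q^2>1.57,\\
w_{-3}^2&\ge\alpha+0.55p+1.4q>2 .
\end{align*}
For the other $|n|\ge3$ we have $w_n^2\ge\alpha+1>2$. So (\ref{ineq}) is strict.

Finally, $w_{\max}=\sup|w_n|$ obeys $w_{\max}^2\le\alpha+w_{\max}\le2w_{\max}+0.01$, whence $w_{\max}<2.005$. The set of these tangencies is therefore compact and is locally a graph over $q$. At $q=0$ it contains the orbit with $\alpha=2$,
\[
(w_{-1},w_0,w_1,w_2,\dots)=(\sqrt2,0,2,-2,-2,\dots),
\]
and $w_n=-\sqrt{2-w_{n+1}}$ for $n\le-2$. This orbit thus continues to all $q\le1/2$. The bounds on $\gamma_0$ follow from $\gamma_0+b/\gamma_0=2(1+b)R$ and $1.72<R<2.005$. Lemma~\ref{tan} is proved.

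\subsection{The return map}

Choose analytic coordinates $(s,y)\in\mathbb C^3\times\mathbb C$ near $O$ in which the local stable and unstable manifolds are $y=0$ and $s=0$. One step contracts $s$ and multiplies $y$ by $\gamma(1+O(|s|+|y|))$. An orbit segment near $O$ is determined analytically by its initial $s$ and its final $y$ (Shilnikov's boundary value problem \cite{SSTC}). Along it $s$ decays geometrically forward and $y$ backward. So the ratio of the initial to the final $y$ over $n$ steps is $\gamma^{-n}$ times a factor uniformly close to 1.

Compose this passage with a fixed number of steps along the homoclinic orbit. The return map $(s,y)\mapsto(\bar s,\bar y)$ is then given on a fixed complex domain by
\begin{equation}\label{cross}
\begin{gathered}
\bar s=g(s,y,\bar y,\lambda_1),\\
\Psi\equiv\Phi(s,y,\lambda_1)-h(s,y,\bar y,\lambda_1)=0 .
\end{gathered}
\end{equation}
Here $g=O(\omega^2)$, where $\omega=\theta^k$ and $\theta>\max(b,1/2)$ is close enough to 1. Also $h=O(\gamma^{-k})$, and by Cauchy's estimate $h_{\bar y}$ has exact order $\gamma^{-k}$. The function $\Phi$ does not depend on $k$. At the tangency $s=0$, $\Phi=\Phi_y=0$ and $\Phi_{yy}\Phi_{\lambda_1}\ne0$.

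We define the cycle of Lemma~\ref{resc} by (\ref{cross}) together with
\[
\bar s=s,\qquad\bar y=y,\qquad\Psi_y+\Psi_sg_{\bar y}=0 .
\]
This is an exponentially small perturbation of the nondegenerate system $s=0$, $\Phi=\Phi_y=0$. It has a unique nearby solution $(s_k,y_k,\Lambda_k)$, analytic in $\tau$. By the contraction of $s$ forward and of $y$ backward, the cycle is $O(\theta^k)$-close to the homoclinic orbit at all times $|n|\le k/2$.

With derivatives taken at this solution, put $\chi=h_{\bar y}$, $\ell=-2\chi/\Psi_{yy}$ and
\begin{gather*}
y=y_k+\ell Y,\qquad s=s_k+\ell(g_{\bar y}Y+\omega S),\\
\lambda_1=\Lambda_k+\chi\ell M/\Psi_{\lambda_1}.
\end{gather*}
For bounded $Y,\bar Y,S,M$, Taylor's formula turns (\ref{cross}) into
\begin{equation}\label{pre}
\begin{split}
\bar Y&=M-Y^2+KS+O(\omega),\\
\bar S&=\beta Y+NS+O(\omega\ell).
\end{split}
\end{equation}
Here $K=\omega\Psi_s/\chi=O(\omega/\ell)$, $\beta=(g_y+g_sg_{\bar y})/\omega=O(\omega)$ and $N=g_s=O(\omega^2)$. At $M=0$ the remainders have no constant or linear terms.

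The row $K$ may be exponentially large, and this is where we use the pairing of multipliers. Put $t_i=KN^i\beta$ and $\det(\mu-N)=\mu^3+d_1\mu^2+d_2\mu+d_3$, so that $d_i=O(\omega^2)$. The linear part of (\ref{pre}) has the characteristic polynomial
\begin{multline*}
\mu^4+d_1\mu^3+(d_2-t_0)\mu^2+(d_3-t_1-d_1t_0)\mu\\
-(t_2+d_1t_1+d_2t_0).
\end{multline*}
Comparison with (\ref{pair}) shows that, if $|B|\le2$,
\begin{equation}\label{mom}
t_0=-B+O(\omega^2),\qquad t_1,t_2=O(\omega^2).
\end{equation}

Introduce the Euclidean norm
\[
\|S\|^2=|S|^2+|KS|^2+\omega^{-1}|KNS|^2+\omega^{-2}|KN^2S|^2 .
\]
In this norm $\|K\|\le1$, and (\ref{mom}) gives $\|\beta\|=|B|+o(1)$. By the Cayley--Hamilton theorem $|KN^3S|=O(\omega^2)\|S\|$, so $\|N\|=O(\omega^{1/2})$. A vector of size $O(\omega\ell)$ has norm $O(\omega^2)$. On sets where $Y$, $M$ and $\|S\|$ are bounded, the first equation of (\ref{pre}) can now be solved for $\bar Y$ by contraction, and both remainders are $o(1)$.

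Choose orthonormal coordinates $S=(X,W)$ with $KS=cX$, $0\le c\le1$. Since $c\beta_1=-B+o(1)$ and $\|\beta\|=|B|+o(1)$, we have $\beta=(-B,0,0)+o(1)$ and $(1-c)B=o(1)$. This proves Lemma~\ref{resc}, with no condition on $\gamma b$.

\subsection{The effective Jacobian}

The number $B_k$ is the trace of the second exterior power of $DF^k$ along the cycle. Put $\rho=\max(|\nu_1|,0.1)$. We call an error $O((\theta\gamma\rho)^k)$ negligible and write $\doteq$ for equality up to such errors. The estimates below persist for nearby complex $\tau$ and $\varepsilon$, so they may be differentiated.

Let $J_n$ be the Jacobian matrices along the homoclinic orbit. They tend exponentially to $J_*=DF(O)$. Hence any product of $n$ consecutive matrices $\wedge^2J_i$ is $O((\gamma\rho)^ne^{\delta n})$ for every $\delta>0$. The same holds along the cycle, so
\begin{equation}\label{upper}
B_k=O((\gamma\rho)^ke^{\delta k}).
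\end{equation}

Let $m=\lfloor k/4\rfloor$. One factor at a time, replace the matrices of the cycle by $J_n$ for $-m\le n<m$ and by $J_*$ elsewhere. Each factor changes by $O(\theta^k)$, so the total error is negligible.

Let $e_u$ and $e_u^*$ be the right and left unstable eigenvectors of $J_*$, with $e_u^*e_u=1$. Let $E$ be the plane belonging to $\nu_{1,2}$, with spectral projection $\Pi$, basis $e_i$ and dual basis $e_i^*$. The eigenvalues of $\wedge^2J_*$ outside $e_u\wedge E$ have modulus at most $b\le\rho^2$ and contribute negligibly. With $Q=J_{m-1}\cdots J_{-m}$ and $l_i=e_i^*J_*^{k-2m}\Pi$ we get
\[
B_k\doteq\gamma^{k-2m}\sum_{i=1}^2\det\begin{pmatrix}e_u^*Qe_u&e_u^*Qe_i\\ l_iQe_u&l_iQe_i\end{pmatrix}.
\]

Let $\hat\xi(n)$ be the solution of the variational equation tangent to the unstable manifold, with $\gamma^{-n}\hat\xi(n)\to e_u$ as $n\to-\infty$. Let $\hat\eta(n)$ be the adjoint solution normal to the stable manifold, with $\gamma^n\hat\eta(n)\to e_u^*$ as $n\to\infty$. Both limits are exponentially fast. We may therefore replace $e_u$ by $\gamma^m\hat\xi(-m)$ and $e_u^*$ by $\gamma^m\hat\eta(m)$. The tangency means that $\hat\eta\hat\xi=0$, so the upper left entry vanishes and
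\begin{equation}\label{B1}
B_k\doteq-\gamma^k\,\hat\eta(-m)J_*^{k-2m}\Pi\,\hat\xi(m).
\end{equation}

Write $\hat\xi(n)=(\hat\xi_n,\hat\xi_{n-1})$ and $\hat\eta(n)=(\hat\eta_{n-1},-b\hat\eta_n)$. Renormalize so that $\hat\xi_0$ and $\hat\eta_0$ have first component 1. This puts into (\ref{B1}) a nonzero factor $\kappa$ independent of $k$. Let $H_*$ be the matrix (\ref{var}) at $O$, and let $e$ be its unit eigenvector with eigenvalue $-\tau$. Put
\[
f_n=-e\cdot(H_n-H_*)\hat\xi_n,\qquad f_n^*=-e\cdot(H_n-H_*)\hat\eta_n .
\]
The scalar $z_n=e\cdot\hat\xi_n$ solves $z_{n+1}-\tau z_n+bz_{n-1}=f_n$, and $e\cdot\hat\eta_n$ solves the adjoint equation with force $f_n^*$. The Green function is $P_n=(\nu_1^n-\nu_2^n)/(\nu_1-\nu_2)$. Variation of constants turns (\ref{B1}) into
\begin{equation}\label{B2}
B_k\doteq-\kappa\gamma^k\sum_{i\ge-m}\,\sum_{n<m}f_i^*P_{k+i-n}f_n .
\end{equation}

For $n>0$ the vector $\hat\xi(n)$ is tangent to the stable manifold, and $\hat\eta(-n)$ annihilates the tangent to the unstable one. Both are therefore $O(\rho^ne^{\delta n})$. It follows that $f_n,f^*_{-n}=O((\theta\rho)^n)$, while $f_{-n},f_n^*=O(\gamma^{-n})$. Thus
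\[
C(\nu)=\Big(\sum_nf_n\nu^{-n}\Big)\Big(\sum_nf_n^*\nu^n\Big)
\]
is analytic for $\theta\rho<|\nu|<\gamma$. For $|\nu_1|\ge0.1$ we obtain
\begin{equation}\label{B3}
B_k\doteq-\kappa\gamma^k\,\frac{C(\nu_1)\nu_1^k-C(\nu_2)\nu_2^k}{\nu_1-\nu_2}.
\end{equation}
Here we fix $\theta'\in(\theta,1)$ and omit the second term if $|\nu_2|<\theta'\rho$, since its contribution to (\ref{B2}) is then negligible. Cauchy's estimate makes (\ref{B3}) uniform near $\nu_1=\nu_2$.

It remains to show that $C(\nu_1)\ne0$. For small $\varepsilon$,
\[
e=\Big(-\frac{\varepsilon}{\tau+2x_*},1\Big)+O(\varepsilon^2),\qquad\hat\xi_n=(\xi_n,0)+O(\varepsilon).
\]
Also $H_n-H_*$ is diagonal, with entries $2(x_n-x_*)$ and $O(\varepsilon)$. To first order, therefore, $f_n=2\varepsilon(x_n-x_*)\xi_n/(\tau+2x_*)$, and $f_n^*$ is the same with $\eta_n$ in place of $\xi_n$. Using $2x_n\xi_n=-\xi_{n+1}-b\xi_{n-1}$ and its adjoint, we find
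\begin{gather*}
C(\nu)=\varepsilon^2G(\nu)+O(\varepsilon^3),\\
G(\nu)=\Big(\frac{\nu+b/\nu+2x_*}{\tau+2x_*}\Big)^2\sum_n\xi_n\nu^{-n}\sum_n\eta_n\nu^n .
\end{gather*}
The first factor equals 1 at $\nu_1$. Since $\xi_n=b^n\eta_n$, the substitution $\nu\to b/\nu$ exchanges the two sums, so $G(\nu_1)=G(\nu_2)$.

By (\ref{sum}) each sum differs from 1 by less than $0.98$ on the circles $|\nu|=1$ and $|\nu|=b$. By the maximum principle the same holds between them; for $b=0$ the sums are power series in $\nu$. For complex $\nu_1$ the two sums are conjugate. In all cases $G(\nu_1)>0.02^2$.

We can now prove Theorem~\ref{count}. Suppose first that $\nu_{1,2}$ are real and $|\nu_1|\ge0.1$. They do not have opposite signs, so $|P_k|\ge|\nu_1|^{k-1}$. When both terms of (\ref{B3}) are present, the quotient equals $C(\nu_1)P_k+O(\varepsilon^3)\nu_2^k$. In either case
\begin{equation}\label{real}
B_k=-\kappa\varepsilon^2\gamma^kP_k\,[G(\nu_1)+O(\varepsilon)+o(1)].
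\end{equation}
Hence $|B_k|\to\infty$ where the roots are real and $\gamma|\nu_1|>1$. By (\ref{upper}), $B_k\to0$ wherever $\gamma\rho<1$.

Let $\gamma_0\sqrt b<1$. On the two ranges of real roots, $\gamma|\nu_1|$ increases with $|\tau|$, because $\partial_\tau\gamma=O(\varepsilon)$. It crosses 1 at two points $\tau_\pm$. Near them (\ref{B3}) gives
\[
\partial_\tau\ln|B_k|=k\,\partial_\tau\ln(\gamma|\nu_1|)+O(1).
\]
So $|B_k|$ crosses any fixed positive level exactly once near each of them. This proves (i).

For $\nu_1=\sqrt b\,e^{i\psi}$, Eq.~(\ref{B3}) is Eq.~(\ref{osc}) with $\phi=\arg C(\nu_1)$ and $a=-\kappa|C(\nu_1)|/(\varepsilon^2\sqrt b)$. The phase $\phi$ and its derivative are $O(\varepsilon)$, and $\phi$ vanishes at $0$ and $\pi$. Thus $k\psi+\phi$ increases from $0$ to $k\pi$. The quotient of sines is of order $k$ at the two ends and has exactly $k-1$ zeros. Near each zero its slope is at least $k/2$ in modulus, and away from the zeros it is bounded below in modulus. The exponentially small remainder changes none of this.

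If $\gamma_0\sqrt b>1$, the prefactor in (\ref{osc}) is exponentially large. Then $|B_k|\le2$ holds only on one short interval around each zero, and $B_k$ is monotone there. By (\ref{real}) there are no cells with real roots. This proves (ii).

\subsection{The fragments and their terminal points}

We use two known results.

(R1) Consider a real analytic family of maps of $\mathbb R^d$ that is sufficiently close, on a large complex polydisc, to $(Y,S)\mapsto(M-Y^2+v\cdot S,0)$ with $v\ne0$. It has an infinite period-doubling cascade of stable cycles with ratio $4.669\ldots$ The accumulation point is near $M=1.401$, is locally unique, and depends smoothly on further parameters. This is the theorem of Collet, Eckmann and Koch \cite{CEK}, combined with hyperbolicity of the Feigenbaum fixed point and transversality of the quadratic family \cite{Lanford,EW}.

(R2) If a real cycle of $Y\mapsto M-Y^2$ has multiplier $\mu=-1$, then $d\mu/dM<0$ \cite{DH,LSS}.

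To prove Theorem~\ref{cell}(a), add to $\bar Y$ in (\ref{henon}) an auxiliary variable that is mapped to zero. This changes no cycle and gives $1\le|v|\le\sqrt2$. Then (R1) applies for $|B|\le B_0$ and large $k$.

To prove (b), note that a cycle of the window satisfies
\[
Y_{i+1}+BY_{i-1}+Y_i^2=M+o(1).
\]
At the largest $|Y_i|$ this gives $|Y_i|<7.2$, and it shows that there are no cycles for $M\le-29$. Consequently $|(X,W)|<15$, and no cycle touches the boundary of the box. For $M\ge29$ the same equation gives $|Y_i|>2.7$ for all $i$. The cone $|\delta(X,W)|\le|\delta Y|$ is then invariant, and $|\delta Y|$ grows in it by a factor greater than 4 at each step.

Let $\mu_1,\mu_2$ be the two largest multipliers of a cycle of $T$ of period $n$. By (\ref{henon}), $\wedge^2DT=B\Pi_0+o(1)$, where $\Pi_0$ is the orthogonal projection onto $\partial_Y\wedge\partial_X$. Hence
\begin{equation}\label{area1}
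|\mu_1\mu_2|\le(|B|+o(1))^n .
\end{equation}
For $|B|\ge1/2$ a narrow cone around $\partial_Y\wedge\partial_X$ is invariant. Then $\mu_1\mu_2$ is the simple dominant eigenvalue of $\wedge^2DT^n$, and
\begin{equation}\label{area2}
\mu_1\mu_2=\prod_{i=1}^n(B+o(1)),
\end{equation}
with errors independent of $n$. So no cycle is stable for $|B|>1+o(1)$, which completes (b).

For (c) we use a degree argument, in the spirit of the continuation method of Yorke and Alligood \cite{YA}. Let $n=2^j\ge2$. Let $Z$ be the set of triples $(\zeta,M,\tau)$, with parameters in the cell and $\zeta$ on a cycle of the window, that satisfy
\begin{equation}\label{PD}
T^n\zeta-\zeta=0,\qquad\det(I+DT^n(\zeta))=0 .
\end{equation}
The set $Z$ is compact and avoids the boundary of the box. It also avoids $|M|\ge29$: for $M\ge29$ we have $|\mu_1|\ge4^n$, and then $|\mu_2|<1$ by (\ref{area1}).

Let $Z^s$ be the relatively open part of $Z$ where the three remaining multipliers lie inside the unit circle. It is semianalytic and relatively compact. So it has finitely many components, these are path connected, and their boundary points are accessible by arcs. By (\ref{area1}), $Z=Z^s$ wherever $|B|<1-o(1)$. By (\ref{area2}), $Z^s$ does not reach the ends of the cell.

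Choose $\tau^\circ$ in the cell with $B_k(\tau^\circ)=o(1)$. We compute there the Brouwer degree of (\ref{PD}) in the variables $(\zeta,M)$. Deform $T$ linearly to $(M-Y^2+cX,0,0)$. The estimates above hold throughout the deformation, so the degree is unchanged. For the limit map, the solutions of (\ref{PD}) are the period-doubling points of period $n$ of the quadratic family. At each of them the Jacobian determinant of (\ref{PD}) is $2\,d\mu/dM$, which is negative by (R2). Such points exist, so the degree is nonzero. Some component $\Gamma$ of $Z^s$ therefore has nonzero degree at $\tau^\circ$.

Suppose that $\Gamma$ had no boundary point in $Z\setminus Z^s$ with $\tau>\tau^\circ$. Then $\Gamma\cap\{\tau\ge\tau^\circ\}$ would be a compact isolated set of solutions that does not reach the end of the cell. Its degree would be zero, a contradiction. The same applies for $\tau<\tau^\circ$. So $\Gamma$ contains a path ending in such a boundary point on each side.

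At these points all multipliers lie in the closed unit disc, and a second one has reached the circle. Thus $|\mu_1\mu_2|=1$, and (\ref{area1}), (\ref{area2}) give $|B|=1+o(1)$. Since $\mu_1\mu_2$ is dominant, exactly two multipliers lie on the circle, and one of them is $-1$. Since $n$ is even, (\ref{area2}) makes their product positive. Both therefore equal $-1$.

The least period on $\Gamma$ is $n$. Indeed, at $\tau^\circ$ a cycle of smaller period would need a nonreal pair of multipliers on the unit circle, contrary to (\ref{area1}). The period cannot change on the closure of $\Gamma$, because 1 is never a multiplier of $T^n$ there. This proves (c).

Finally, fix $J$. For $j\le J$ and large $k$, the solutions of (\ref{PD}) at $\tau^\circ$ are small perturbations of those of the limit map. They all have negative Jacobian determinant. Every component of $Z^s$ that meets $\tau=\tau^\circ$ then has nonzero degree, including the one that contains the line of the cascade. This proves (d).

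\section{\label{s4}Summary}

We have shown that decreasing dissipation can divide one Feigenbaum line of two conservatively coupled H\'enon maps into arbitrarily many fragments. In the window of period $k$ the number changes from 1 to $k-1$ according to the sign of $\gamma_0\sqrt b-1$, which changes between $b=0.05$ and $b=0.09$. The fragments lie at the positions (\ref{pos}). The ruptures are caused by the oscillation (\ref{osc}) of the effective Jacobian.

For every $b\in[0,1)$ and every sufficiently weak nonzero coupling, the parameter plane contains infinitely many fragments. Each is accompanied by two infinite sequences of resonance 1:2 points, one on each side. In \cite{SKSF} such a sequence appeared on at most one side of a fragment, and only for $b>0.6$.

Two limits should be stated. First, our theorems concern windows of high period at weak coupling, with no explicit value of $\varepsilon_0$. They do not cover the main periodic area at $\varepsilon=0.4$ studied in \cite{SKSF}. Second, we have not proved the Hamiltonian scaling $8.72\ldots$ at the ends of the fragments. For a given $k$, we have identified only finitely many of the lines in Theorem~\ref{cell}(c) with those of the Feigenbaum cascade. At the resonance points the return map does converge to an area-preserving H\'enon map, so the renormalization picture of \cite{KKS} leads us to expect critical points of H type at both ends.

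\end{document}
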